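\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Minimal Extra Dimensions and Minimal Nonlocality\\ for the Euler-Monge Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curtright and Fairlie linearized the Euler-Monge equations in $n$ spatial dimensions, for decaying fields, using $n$ extra dimensions and $(n-1)$-dimensional integrals. We show that line integrals suffice for the same bulk equation, with no decay assumption. For each $1\le d\le n$ we also give an explicit linearization by $d$-dimensional integrals with only $n+1-d$ extra dimensions, and prove that this number is minimal. In particular, one extra dimension suffices for every $n$. Finally, no map of finite order, however nonlocal, realizes the viscous Burgers, Korteweg-de Vries or Navier-Stokes equations as the boundary theory of a linear differential system.
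\end{abstract}

An evolution equation can always be made linear by adding a dimension, if one is prepared to solve it first: $U(x,t,a)=u(x,t+a)$ obeys $\partial_tU=\partial_aU$. A useful linearization must instead compute the bulk field $U$ from $u$ at a single instant, using a bounded number of derivatives. Such a map has two natural costs. One is the number $m$ of extra dimensions. The other is the dimension $d$ of the sets over which the field has to be integrated.

The basic example is the Euler-Monge (E-M) system $\partial_tu=(u\cdot\nabla)u$ on $\R^n$. Curtright and Fairlie \cite[Theorem $n$ in $n$]{CF} associate to a decaying field $u$ a bulk field $U(x,t,a)$, $a\in\R^n$, with boundary value $U|_{a=0}=u$. It solves $\partial_tU=\nabla_x\cdot\nabla_aU$ exactly when $u$ solves the E-M equations. Their map has $(m,d)=(n,n-1)$. They leave open the extension of the method to the Burgers, Korteweg-de Vries and Navier-Stokes equations.

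In this paper we find the exact costs. We first keep the bulk equation and the boundary of \cite{CF}, reduce $d$ to $1$, and remove the decay assumption. We then trade extra dimensions against integrations, and prove that the least possible number of extra dimensions is
\begin{equation}\label{answer}
m=\min(n,\;n+1-d),\qquad 0\le d\le n .
\end{equation}
At $d=n$ the bulk equation is simply $\partial_tU=\partial_b^2U-\Delta U$, with one extra coordinate $b$. The lower bound allows any finite linear differential system in the bulk. We also determine the reach of the method. A polynomial evolution system with scalar principal symbol has a linearization of finite order if and only if it is linear or has order at most one. With a separate argument for Navier-Stokes, this rules out all three proposed extensions within that class of maps.

The operator $\partial_t-\nabla_x\cdot\nabla_a$ occurs in Polyakov's work on turbulence \cite{Polyakov}. The construction of \cite{CF} was extended to prescribed pressure gradients, mainly in one dimension, in \cite{CF2}. It was restated, with the same $m$ and $d$, in \cite{Curtright}. Up to a Laplace transform in $a$ the bulk equation is free transport, so the method is related to kinetic formulations of scalar conservation laws \cite{Brenier,LPT} and to Junk's exponentially exact systems \cite{Junk}. It is also related to level set representations of first order equations \cite{JinOsher,JinLiu}, which double the dimension for Hamilton-Jacobi equations. The hodograph solution of the E-M equations (see \cite{KO}) is of a different kind, since it recovers $u$ by inverting a map. We know of no earlier reduction of either cost for the full E-M system, nor of a lower bound such as the one in \eqref{answer}.

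We give the constructions first and the obstructions afterwards. All fields are smooth. It costs nothing to allow $k$ components $u=(u_1,\dots,u_k)$, carried by a velocity $v=v(u)$, where $v:\R^k\to\R^n$ is any smooth function.\footnote{As in \cite{CF}, the label ``$k$ in $n$'' refers to $k$ components in $n$ spatial dimensions. The E-M equations are the case $k=n$, $v=u$.} Write $\partial_j=\partial/\partial x_j$ and
\[
\cM f=\partial_tf-v\cdot\nabla f,\qquad \cC g=\partial_tg-\nabla\cdot(vg),\qquad
\cH_n=\partial_t-\sum_{j=1}^n\partial_j\partial_{a_j},
\]
all acting componentwise. The \emph{boundary} is the set where all extra coordinates vanish. We have $\cC(fg)=f\,\cC g+g\,\cM f$, and $\cM u=0$ implies $\cM v=0$. Hence, for $g$ independent of $a$,
\begin{equation}\label{basic}
\cH_n\big(g\,e^{a\cdot v}\big)=\cC\big(g\,e^{a\cdot v}\big)=e^{a\cdot v}\,\cC g\qquad\text{when }\cM u=0 .
\end{equation}
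Here and in all the constructions, a calculation at time $t$ uses $\cM u=0$ only at that instant, for all $x$. We write $\{f_1,\dots,f_n\}=\det(\partial_jf_i)$ for the Nambu bracket. The first Lemma is Liouville's formula for a Jacobian. It collects the bracket identities of \cite{CF} into a generating function.

\paragraph{Lemma I:}
Let $f_1,\dots,f_n$ depend on $x$, $t$ and finitely many parameters, and let $\partial_s$ be the sum of the derivatives in those parameters. If $\cM f_i=\partial_sf_i$ for all $i$, then $J=\{f_1,\dots,f_n\}$ obeys $\cC J=\partial_sJ$.

\paragraph{Proof of Lemma I:}
The spatial differentials obey $(\partial_t-\partial_s)\,df_i=d(v\cdot\nabla f_i)=L_v\,df_i$, where $L_v$ is the Lie derivative. Take the wedge product and use $L_v(J\,dx)=\nabla\cdot(vJ)\,dx$. $\blacksquare$

\paragraph{Lemma II:}
Let $\cL$ be a linear differential operator in $x$ and the extra coordinates. Let $U$ be a smooth bulk field, determined by the instantaneous field $u$, with boundary value $u$. Suppose that $(\partial_t-\cL)U=0$ at every instant at which $\cM u=0$. Then for arbitrary $u$ the boundary value of $(\partial_t-\cL)U$ is $\cM u$. In particular the two equations are equivalent.

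\paragraph{Proof of Lemma II:}
Given a field $f(x)$, apply the hypothesis to $u=f+t\,(v(f)\cdot\nabla)f$ at $t=0$. It shows that the boundary value of $\cL U$ for the field $f$ is $(v(f)\cdot\nabla)f$. $\blacksquare$

\medskip
So only one implication needs proof in each construction. We begin close to \cite{CF}, with fields that decrease rapidly in $x$ together with all derivatives, locally uniformly in $t$. Put $\varepsilon(q)=\frac12\operatorname{sgn}q$. For $N\ge1$ let $\partial_j^{-N}$ be convolution in $x_j$ with $\varepsilon(x_j)x_j^{N-1}/(N-1)!$. A product of inverse derivatives is read by first collecting the powers of each $\partial_j$. For $1\le d\le n-1$ and $S\subset\{3,\dots,n\}$ set
\[
\tau_i=a_i\partial_i^{-1}\quad(3\le i\le d+1),\qquad \tau_i=a_2\partial_2^{-1}\quad(d+1<i\le n),\qquad \tau_S=\prod_{i\in S}\tau_i .
\]

\paragraph{Theorem $n$ in $n$:}
Let $v=u$ be rapidly decreasing and $1\le d\le n-1$. Define
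\begin{equation}\label{nn}
\{x_1,u_1,x_3-s_3u_3,\dots,x_n-s_nu_n\}=\sum_SJ_S\prod_{i\in S}s_i,\qquad
U_1=\sum_S\partial_2^{-1}\tau_S\big(J_S\,e^{a\cdot u}\big),
\end{equation}
and define $U_2,\dots,U_n$ by cyclic permutation of the indices. Then $U|_{a=0}=u$, and $\cH_nU=0$ if and only if $\cM u=0$. The integrals have dimension at most $d$. The field $U$ and all its $a$-derivatives are $O\big((1+|x|)^{n-1-d}\big)$, locally uniformly in $t$ and $a$.

\paragraph{Proof of $n$ in $n$:}
Since $J_\emptyset=\partial_2u_1$, the boundary value of $U_1$ is $u_1$. Suppose that $\cM u=0$. The bracket is unchanged if its first entry is replaced by $x_1-s_1u_1$, and then every entry satisfies $\cM f=\partial_sf$. Lemma I gives $\cC J_S=\sum_{i\notin S}J_{S\cup\{i\}}$, with $3\le i\le n$. Use \eqref{basic} and $\cH_n(a_jF)=a_j\cH_nF-\partial_jF$ to obtain
\[
\cH_nU_1=\sum_S\sum_{i\notin S}\partial_2^{-1}\tau_S\big(J_{S\cup\{i\}}e^{a\cdot u}\big)
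-\sum_S\sum_{i\in S}\partial_2^{-1}\tau_{S\setminus\{i\}}\big(J_Se^{a\cdot u}\big)=0 .
\]
Lemma II gives the converse. Each term of $U_1$ contains $\partial_2^{-N}$ with $N\le n-d$, and each of $\partial_3^{-1},\dots,\partial_{d+1}^{-1}$ at most once. This proves the last two claims. $\blacksquare$

\medskip
For $d=n-1$, \eqref{nn} is the map of \cite{CF}, in the expanded form found in their proof. For $n=3$ and $d=1$ it replaces their surface integral by
\[
U_1=\int dq\;\varepsilon(x_2-q)\Big[e^{a\cdot u}\big(\partial_2u_1-a_2(x_2-q)(\partial_2u_1\,\partial_3u_3-\partial_3u_1\,\partial_2u_3)\big)\Big](x_1,q,x_3,t).
\]
We shall see that the growth exponent $n-1-d$ cannot be improved.

The next two constructions need no decay, and follow a common pattern. Define $\R^k$-valued densities $g_\ell$ by
\[
u\,\det(\delta_{ij}-s\,\partial_jv_i)=\sum_{\ell=0}^ns^\ell g_\ell,\qquad g_{n+1}=0 .
\]
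When $\cM u=0$, Lemma I with $f_i=x_i-sv_i$ gives
\begin{equation}\label{chain}
\cC g_\ell=(\ell+1)\,g_{\ell+1}.
\end{equation}
Suppose that $T_0,\dots,T_n$ are linear operators, depending on the instantaneous $v$, such that $T_\ell[g]$ has boundary value $\delta_{\ell0}\,g$ and
\begin{equation}\label{T}
(\partial_t-\cL)\,T_\ell[g]=T_\ell[\cC g]-\ell\,T_{\ell-1}[g]\qquad\text{when }\cM v=0 .
\end{equation}
Then $U=\sum_\ell T_\ell[g_\ell]$ has boundary value $u$, and by \eqref{chain} the sum $(\partial_t-\cL)U$ telescopes to zero when $\cM u=0$. By Lemma II, $(\partial_t-\cL)U=0$ is then equivalent to $\cM u=0$. It remains to find the $T_\ell$.

Split $x=(x',x'')\in\R^d\times\R^{n-d}$, and likewise $v$ and $a$. First take $d=1$. Fix a smooth step $\chi$ with $\chi(q)=1$ for $q\le0$, $\chi(q)=0$ for $q\ge1$, and $|\chi^{(i)}|\le C^{i+1}(i!)^{3/2}$ for all $i$.\footnote{Take $\chi'$ proportional to $\exp(-q^{-2}-(1-q)^{-2})$ on $(0,1)$. Such Gevrey functions play the same role in Tychonoff's series solutions of the heat equation \cite{Tychonoff}.} With $\Theta$ the Heaviside function, let $\Lambda_0$ be the identity and
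\[
\Lambda_Nf(x)=\int dq\,\big(\Theta(x_1-q)-\chi(q)\big)\frac{(x_1-q)^{N-1}}{(N-1)!}\,f(q,x''),\qquad N\ge1 .
\]
The integral extends over a bounded segment, and $\partial_1\Lambda_N=\Lambda_{N-1}$.

\paragraph{Theorem $k$ in $n$, on lines:}
For an arbitrary smooth field $u$, with no condition at infinity, put
\[
U=\sum_{\ell=0}^nT_\ell[g_\ell],\qquad
T_\ell[g]=\sum_{j=0}^\infty\frac{a_1^{\ell+j}}{j!}\,\Lambda_{\ell+j}\,\partial_1^j\big(v_1^j\,g\,e^{a''\cdot v''}\big).
\]
Then $U$ is smooth for all $a\in\R^n$, $U|_{a=0}=u$, and $\cH_nU=0$ if and only if $\cM u=0$.

\paragraph{Proof of $k$ in $n$, on lines:}
Integration by parts gives
\begin{equation}\label{parts}
\Lambda_{\ell+j}\,\partial_1^jf=\Lambda_\ell f-\sum_{i=1}^j(-1)^i\binom ji\int_0^1dq\;\chi^{(i)}(q)\,\frac{(x_1-q)^{\ell+i-1}}{(\ell+i-1)!}\,f(q,x'').
\end{equation}
For $|x_1|\le R$ and $R\ge1$ this is bounded by $C_R^{j+1}(j!)^{1/2}\sup_{|q|\le R}|f(q,x'')|$. Any fixed derivative of $F_j=v_1^jg\,e^{a''\cdot v''}$ is $O(C^j)$ on compact sets. Derivatives in $t,x'',a''$ commute with $\Lambda_N$, and
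$\partial_1^i\Lambda_{\ell+j}\partial_1^jF_j=\Lambda_{\ell+j-i}\partial_1^{j-i}(\partial_1^iF_j)$ for $j\ge i$. So the factor $1/j!$ makes the series converge locally uniformly with all derivatives. Its boundary value is $\delta_{\ell0}\,g$.

When $\cM v=0$,
\[
\Big(\partial_t-\sum_{i\ge2}\partial_i\partial_{a_i}\Big)F_j=\cC F_j+\partial_1F_{j+1}=v_1^j\,e^{a''\cdot v''}\,\cC g+\partial_1F_{j+1}.
\]
Also, splitting the factor $\ell+j$ produced by $\partial_{a_1}$,
\[
\partial_1\partial_{a_1}T_\ell[g]=\ell\,T_{\ell-1}[g]+\sum_{j\ge0}\frac{a_1^{\ell+j}}{j!}\,\Lambda_{\ell+j}\,\partial_1^{j+1}F_{j+1}.
\]
The terms in $F_{j+1}$ cancel in $\cH_nT_\ell[g]$, and \eqref{T} follows. $\blacksquare$

\medskip
By \eqref{parts}, this map involves only $u$ and its first derivatives on a segment. It applies, for instance, to periodic fields and to unbounded ones.

The boundary $a=0$ is characteristic for $\cH_n$. Now $\partial_1\partial_{a_1}$ is a wave operator in light-cone coordinates, and we can place the field on a spacelike slice instead. A single extra coordinate $b$ can then serve $d$ spatial directions at once. For $1\le d\le n$ define
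\[
\cH_{n,d}=\partial_t-\partial_b^2+\sum_{j\le d}\partial_j^2-\sum_{j>d}\partial_j\partial_{a_j},
\]
which has the $n+1-d$ extra coordinates $(b,a'')$. We use Riesz's kernels for the wave equation \cite{Riesz}, in the following normalization. For $y\in\R^d$ and integers $N>(d-1)/2$, put
\[
\rho_N(y)=\frac{\pi^{(1-d)/2}}{4^N\,\Gamma\big(N+\frac{1-d}2\big)}\,\big(1-|y|^2\big)^{N-(d+1)/2}\quad(|y|<1),\qquad \rho_N(y)=0\quad(|y|\ge1).
\]
For the remaining $N\ge0$ define distributions by descending recursion, $\rho_N=(4N+2)\rho_{N+1}+4\Delta\rho_{N+2}$. All are supported in the closed unit ball. With the entire function $h(z)=\cosh\sqrt z$,
\begin{equation}\label{rho}
\langle\rho_N,e^{y\cdot\eta}\rangle=h^{(N)}(\eta\cdot\eta),\qquad\eta\in\mathbb{C}^d .
\end{equation}
Indeed, for $N>(d-1)/2$ the beta integral and the duplication formula show that both sides equal
\[
\frac{\sqrt\pi}{4^N}\sum_{j\ge0}\frac{(\eta\cdot\eta/4)^j}{j!\,\Gamma(N+j+\frac12)} .
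\]
The other cases follow by differentiating $h=2h'+4zh''$ a total of $N$ times.

\paragraph{Theorem $k$ in $n$, on balls:}
Let $1\le d\le n$. For an arbitrary smooth field $u$, with no condition at infinity, put $U=\sum_{\ell=0}^nT_\ell[g_\ell]$, where now
\[
T_\ell[g]=\sum_{j=0}^\infty\frac{b^{2(\ell+j)}}{j!}\Big\langle\rho_{\ell+j}(y),\;
g\,\big(-\tfrac14|v'|^2\big)^j\exp\big(\tfrac b2\,y\cdot v'+a''\cdot v''\big)\Big\rangle
\]
and $g,v$ are evaluated at $(x'+by,x'',t)$. Then $U$ is smooth for all $(b,a'')$, it has boundary value $u$, and $\cH_{n,d}U=0$ if and only if $\cM u=0$.

\paragraph{Proof of $k$ in $n$, on balls:}
All but finitely many $\rho_N$ are positive measures of mass $h^{(N)}(0)=N!/(2N)!\le1$. Hence the series converges locally uniformly with all derivatives. Its boundary value is $\delta_{\ell0}\,g$, because $\langle\rho_0,1\rangle=1$.

We check \eqref{T} against a test function $\varphi\in C_c^\infty(\R^n)$. The substitution $q=(x'+by,x'')$ gives
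\begin{equation}\label{dual}
\int\varphi\,T_\ell[g]\,dx=\int\psi_\ell\big(q,v(q,t)\big)\,g(q,t)\,dq,
\end{equation}
where, for $c\in\R^n$,
\[
\psi_\ell(q,c)=e^{a''\cdot c''}\sum_{j\ge0}\frac{b^{2(\ell+j)}}{j!}\big(-\tfrac14|c'|^2\big)^j
\Big\langle\rho_{\ell+j}(y),\,e^{b\,y\cdot c'/2}\varphi(q'-by,q'')\Big\rangle .
\]
This function is smooth and compactly supported in $q$. By \eqref{rho} with $\eta=b(c'/2-i\xi')$, and Taylor's formula for $h^{(\ell)}$, its Fourier transform in $q$ is
\[
\widehat\psi_\ell=\widehat\varphi(\xi)\,e^{a''\cdot c''}\,b^{2\ell}h^{(\ell)}(b^2z)
=\widehat\varphi(\xi)\,e^{a''\cdot c''}\,\partial_z^\ell\cosh(b\sqrt z),\qquad z=-|\xi'|^2-i\xi'\cdot c' .
\]
Thus $\partial_b^2\widehat\psi_\ell=z\widehat\psi_\ell+\ell\,\widehat\psi_{\ell-1}$. Transforming back, at fixed $c$,
\[
\big(\partial_b^2-\Delta_{q'}-\nabla_{q''}\cdot\nabla_{a''}\big)\psi_\ell=-c\cdot\nabla_q\psi_\ell+\ell\,\psi_{\ell-1}.
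\]
Write $\cH_{n,d}=\partial_t-\cL$. The map $\varphi\mapsto\psi_\ell$ commutes with spatial derivatives, so \eqref{dual} gives
\[
\int\varphi\,\cL T_\ell[g]\,dx=\int\big(-c\cdot\nabla_q\psi_\ell+\ell\,\psi_{\ell-1}\big)\big|_{c=v}\;g\,dq .
\]
On the other hand $\cM v=0$ implies $\cM\big(\psi_\ell(q,v)\big)=-(c\cdot\nabla_q\psi_\ell)|_{c=v}$. Integrating the product rule for $\cC$ yields
\[
\int\varphi\,\partial_tT_\ell[g]\,dx=\int\Big(\psi_\ell(q,v)\,\cC g-(c\cdot\nabla_q\psi_\ell)\big|_{c=v}\;g\Big)dq .
\]
The difference of the last two equations is \eqref{T}. $\blacksquare$

\paragraph{Corollary of $k$ in $n$:}
In every dimension, the E-M equations for $u$ are equivalent to $\partial_tU=\partial_b^2U-\Delta U$ for an explicit field $U(x,t,b)$ with one extra coordinate. Its value at $(x,b)$ depends only on $u$ near the closed ball of radius $|b|$ about $x$. This is the case $d=n$ of the Theorem. $\blacksquare$

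\medskip
To prove optimality we must say which maps compete. Consider a system $\partial_tu=K[u]$ with $K[0]=0$. A \emph{linearization with $m$ extra dimensions} is a pair $(U,\cL)$ of the following kind. The map $U$ assigns to each $u\in C_c^\infty(\R^n;\R^k)$ a smooth function $U[u]$ of $(x,a)\in\R^n\times\R^m$, with a fixed finite number of components. The operator $\cL$ is a matrix linear differential operator in $(x,a)$ with smooth coefficients. We require
\begin{equation}\label{def}
\pi\,U[u]\big|_{a=0}=u,\qquad \frac{d}{d\epsilon}U\big[u+\epsilon K[u]\big]\Big|_{\epsilon=0}=\cL\,U[u],
\end{equation}
where $\pi$ selects the first $k$ components and the derivative is taken in $C^\infty$. The second condition says that $\partial_tU=\cL U$ when $\partial_tu=K[u]$. If only $u_1$ is required to appear on the boundary, we speak of a linearization \emph{for $u_1$}. Put $U_\beta[u]=\partial_a^\beta U[u]|_{a=0}$, and let $B$ be the open unit ball of $\R^n$. We call the linearization
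\begin{itemize}
\item \emph{$d$-local} if there are a $d$-dimensional subspace $E\subset\R^n$ and an integer $r$ such that, for each $(x,a)$, the value $U[u](x,a)$ depends only on the restrictions to $x+E$ of the derivatives of $u$ of order at most $r$;
\item \emph{differentiable} if $\frac{d}{d\epsilon}U[f+\epsilon w]|_{\epsilon=0}$ always exists in $C^\infty$ and is linear in $w$;
\item \emph{of finite order} if there are $r$ and $\delta>0$ such that, for each $\beta$ and each test function $\varphi$, the integral $\int\varphi\,U_\beta[u]\,dx$ is bounded on $\{u\in C_c^\infty(B):\|u\|_{C^r}\le\delta\}$.
\end{itemize}
The last condition puts no restriction on nonlocality, and the bound may depend on $\beta$ and $\varphi$ in any way. The maps on lines and on balls, and each component of \eqref{nn}, have all three properties with $r=1$. (For finite order, see \eqref{parts} and \eqref{dual}.) In particular so does each component of the map of \cite{CF}.

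Let $K_0[u]=u$ and $K_{N+1}[u]=K_N'[u]\,K[u]$, the prime denoting the derivative with respect to the field. Thus $K_N[u]$ expresses $\partial_t^Nu$ through the instantaneous field. Induction on $N$, using \eqref{def}, gives
\begin{equation}\label{star}
K_N[u]=\pi\,\cL^NU[u]\big|_{a=0}=\sum_{|\alpha|+|\beta|\le N\operatorname{ord}\cL}P_{N\alpha\beta}(x)\,\partial_x^\alpha U_\beta[u],
\end{equation}
with smooth matrices $P_{N\alpha\beta}$ independent of $u$. This is the only consequence of \eqref{def} that the obstructions use.\footnote{It also holds if, in place of the second condition in \eqref{def}, each field is the initial value of a smooth solution whose image solves the bulk equation smoothly up to the initial time.}

\paragraph{Theorem on growth:}
Let $n\ge2$, and consider linearizations of the E-M equations for $u_1$ with bulk operator $\cH_n$. None is $0$-local. For $1\le d\le n-1$, no $d$-local one satisfies $U_\beta[u]=o(|x|^{n-1-d})$ as $|x|\to\infty$ for all $u$ and all $|\beta|=n-1$.

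\paragraph{Proof of the Theorem on growth:}
Integrating \eqref{chain} gives $\int K_{n-1}[u]\,dx=(n-1)!\int g_{n-1}\,dx$. The first component of $g_{n-1}$ is $(-1)^{n-1}u_1$ times the sum of the principal minors of order $n-1$ of $(\partial_ju_i)$. A minor that involves $u_1$ contributes a Jacobian with the compactly supported entry $u_1^2/2$, whose integral is zero. Hence
\[
I:=\int K_{n-1}[u]_1\,dx=(-1)^{n-1}(n-1)!\int u_1\,\frac{\partial(u_2,\dots,u_n)}{\partial(x_2,\dots,x_n)}\,dx .
\]
Choose $u_1\ge0$, not identically zero, and $u_i=x_i$ near $\operatorname{supp}u_1$ for $i\ge2$. Then $I\ne0$.

By \eqref{star}, $K_{n-1}[u]_1=(\nabla_x\cdot\nabla_a)^{n-1}(U[u]-U[0])_1|_{a=0}$. Test against $\varphi(x/R)$, where $\varphi\in C_c^\infty(B)$ equals $1$ near $0$. For large $R$ we get
\[
|I|\le CR^{1-n}\sum_{|\beta|=n-1}\int_{|x|<R}\big|U_\beta[u]-U_\beta[0]\big|\,dx .
\]
The integrand vanishes outside $\operatorname{supp}u+E$, which meets the ball in a set of volume $O(R^d)$. If $d=0$, or if the stated growth bound holds, the right side tends to zero as $R\to\infty$. This is a contradiction. $\blacksquare$

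\medskip
So for the operator $\cH_n$ with $n\ge2$, line integrals are the least nonlocality possible. The exponent in Theorem $n$ in $n$ is sharp for every $d$, and the value $d=n-1$ of \cite{CF} is exactly what is needed to keep the coefficients $U_\beta$ bounded.

We turn to arbitrary bulk operators. The next proof counts growth in the manner of Gelfand and Kirillov \cite{GK}.

\paragraph{Theorem on dimension:}
Let $0\le d\le n$. The least number of extra dimensions in a differentiable $d$-local linearization of the E-M equations is $\min(n,n+1-d)$. The same holds for linearizations for $u_1$.

\paragraph{Proof of the Theorem on dimension:}
For $d\ge1$ the number is attained by the map on balls. For $d=0$ it is attained by the local fields $W_\ell=g_\ell\,e^{a\cdot u}$, $0\le\ell\le n$. By \eqref{basic} and \eqref{chain} they obey the triangular system $\cH_nW_\ell=(\ell+1)W_{\ell+1}$.

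For the lower bound, let $x''$ denote $n-d$ independent linear forms vanishing on $E$, and let $c''$ be their values on $c\in\R^n$. Choose cutoffs with $\chi_1=1$ near $0$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. With $e_1$ the first basis vector, put
\[
A^c_\beta\,w=\frac{d}{d\epsilon}U_\beta[c\chi_2+\epsilon w]\Big|_{\epsilon=0},\qquad w_\xi=\chi_1\,e^{\xi\cdot x}e_1\quad(\xi\in\R^n).
\]
By $d$-locality, $(A^c_\beta w)(x)=0$ whenever the derivatives of $w$ up to order $r$ vanish on $x+E$. Let $\eta\in\R^{n-d}$. In computing $A_\beta^c(e^{\eta\cdot x''}w_\xi)$ at a point, we may therefore replace $e^{\eta\cdot x''}$ by its Taylor polynomial of degree $r$ at that point. Linearity gives
\begin{equation}\label{poly}
A^c_\beta\big(e^{\eta\cdot x''}w_\xi\big)=e^{\eta\cdot x''}\sum_{|\gamma|\le r}\eta^\gamma\,G_{\beta\gamma}(x;c,\xi).
\end{equation}
Here $G_{\beta\gamma}$ is the value at $x$ of $A^c_\beta$ applied to $y\mapsto(y''-x'')^\gamma w_\xi(y)/\gamma!$. It is independent of $\eta$, and the binomial expansion shows that it is smooth in $x$.

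The expressions $K_N$ are local, and the constant $c$ is a stationary solution with $K'[c]=c\cdot\nabla$. Hence $K_j'[c\chi_2]\,w=(c\cdot\nabla)^jw$ for $w$ supported in $\operatorname{supp}\chi_1$. Differentiate the first component of \eqref{star}, with $N=j$, in the direction $e^{\eta\cdot x''}w_\xi$. Near $x=0$ the left side becomes
\[
(c\cdot\xi+c''\cdot\eta)^j\,e^{\xi\cdot x+\eta\cdot x''},
\]
and on the right we insert \eqref{poly}. Multiply by $e^{-\eta\cdot x''}$, apply $\partial_x^\alpha$ at $x=0$, and compare powers of $\eta$. Do this for all $|\alpha|+j\le N$. We find that every monomial of degree at most $N$ in the quantities
\begin{equation}\label{quant}
\xi,\qquad c'',\qquad c\cdot\xi
\end{equation}
is a linear combination, with coefficients independent of $(c,\xi)$, of the components of the functions
\[
(c,\xi)\mapsto\partial_x^{\alpha'}G_{\beta\gamma}(0;c,\xi),\qquad|\alpha'|+|\beta|\le(1+\operatorname{ord}\cL)N,\quad|\gamma|\le r .
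\]
There are $O(N^{n+m})$ of these functions.

If $d\ge1$ and the form $c\mapsto c\cdot\xi$ does not vanish on $E$, then $c''$ and $c\cdot\xi$ are independent linear forms in $c$. So the $2n-d+1$ quantities \eqref{quant} are algebraically independent, and their monomials span a space of dimension $\binom{N+2n-d+1}{N}$. Letting $N\to\infty$ gives $n+m\ge2n-d+1$. If $d=0$, the $2n$ quantities $\xi,c''$ give $n+m\ge2n$ in the same way. $\blacksquare$

\medskip
This proves \eqref{answer}. Finally we ask which other equations can be treated, with any number of extra dimensions and any nonlocality. Let $K[u]$ be a polynomial with constant coefficients in $u$ and its derivatives, with $K[0]=0$. Let $p$ be the highest order of derivative that occurs. We say that $K$ has \emph{scalar principal symbol} if $p=0$, or if the part of order $p$ of the operator $K'[u]$ is a scalar operator times the identity matrix. This holds for every one-component equation, and for the vector Burgers equation.

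The positive half of the next Theorem is the classical transport of a graph along characteristics, as in \cite{JinOsher}, recorded through its minors as in \cite{GMS}. The negative half uses a leading symbol argument of the kind familiar from the study of conservation laws \cite{Igonin,KPS}.

\paragraph{Theorem on order:}
A polynomial system with scalar principal symbol has a linearization of finite order if and only if $K$ is linear or $p\le1$.

\paragraph{Proof of the Theorem on order:}
If $K$ is linear take $U=u$. If $p\le1$, we first put the system in the form
\begin{equation}\label{ql}
\partial_tz=v(z)\cdot\nabla z+f(z)
\end{equation}
with polynomial $v$ and $f$. For $k\ge2$ take $z=u$. Indeed, by hypothesis $\partial K_i/\partial(\partial_lu_j)=\delta_{ij}v_l$, where $K_i$ here means the $i$th component. Equality of mixed partials, with $i\ne j$, shows that $v_l$ does not depend on $\nabla u_j$. For $k=1$ and $K=H(u,\nabla u)$ take $z=(z_0,\bar z)=(u,\nabla u)$, $v=\nabla_{\bar z}H$ and $f=(H-v\cdot\bar z,\;\bar z\,\partial_{z_0}H)$.

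Let $X=(-v(z),f(z))$, a vector field on $(x,z)$-space, and let $\Gamma(x)=(x,z(x,t))$. Equation \eqref{ql} says that $\partial_t\Gamma=X\circ\Gamma+d\Gamma(v)$. Hence $\partial_t\Gamma^*\omega=\Gamma^*L_X\omega+L_v\Gamma^*\omega$ for every form $\omega$. Let $\omega_I$ be the coordinate $n$-forms on $(x,z)$-space. Then $L_X\omega_I=\sum_Jc_{IJ}(z)\,\omega_J$ with polynomial $c_{IJ}$. Define $W_I$ by $\Gamma^*(e^{a\cdot z}\omega_I)=W_I\,dx$. A polynomial in $z$ acts on $W_I$ as the same polynomial in $\nabla_a$, so
\[
\partial_tW_I=\nabla_x\cdot v(\nabla_a)W_I+\sum_ia_i\,f_i(\nabla_a)W_I+\sum_Jc_{IJ}(\nabla_a)W_J .
\]
One of the $W_I$ is $e^{a\cdot z}$. Adjoin its first $a$-derivatives, whose boundary values are the components of $z$. The result is a local linearization of finite order.

Conversely, suppose that $K$ is nonlinear, that $p\ge2$, and that a linearization of finite order exists. For $\varphi\in C_c^\infty(B;\R^k)$ put $\Phi_N[u]=\int\varphi\cdot K_N[u]\,dx$, and write its second derivative as
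\[
\Phi_N''[u](w,\tilde w)=\int\tilde w\cdot S_N[u,\varphi]\,w\,dx .
\]
Here $S_N$ is a matrix differential operator. Its coefficients are polynomial in the derivatives of $u$ and linear in those of $\varphi$. These derivatives can be prescribed freely at a point of $B$, so we treat them as independent variables.

We claim that \emph{the orders of the $S_N$ are bounded}. By \eqref{star} and integration by parts, $\Phi_N$ is bounded on the $C^r$ ball in the definition of finite order. It is a polynomial functional, so each homogeneous part is a linear combination of finitely many $\Phi_N[\epsilon u]$ with $0\le\epsilon\le1$, and is bounded too. Polarization gives
\[
|\Phi_N''[u](w,\tilde w)|\le C(N,u,\varphi)\,\|w\|_{C^r}\|\tilde w\|_{C^r}
\]
for all $u,w,\tilde w\in C_c^\infty(B)$. Extend this bilinearly to complex $w,\tilde w$, take $w=e^{i\nu\xi\cdot x}w_0$ and $\tilde w=e^{-i\nu\xi\cdot x}\tilde w_0$, and let $\nu\to\infty$. It follows that $S_N$ has order at most $2r$, as claimed.

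Since $K$ is nonlinear, $S_1\ne0$. Let $\mu\ge0$ be the largest order of any $S_N$, and let $S=S_N$ attain it, with principal symbol $\sigma(\xi)\ne0$. (We form symbols by $\partial_j\mapsto\xi_j$.) Differentiating $\Phi_{N+1}[u]=\Phi_N'[u]K[u]$ twice gives
\[
S_{N+1}=\dot S+SK'+(K')^*S+S_1\big[u,\,\delta\Phi_N/\delta u\big],
\]
where $\dot S$ is the derivative of $S$ in the direction $K[u]$, at fixed $\varphi$. The left side, $\dot S$ and the last term all have order at most $\mu$. Therefore
\begin{equation}\label{ord}
\operatorname{ord}\big(SK'+(K')^*S\big)\le\mu .
\end{equation}
Let $\lambda(\xi)\ne0$ be the scalar principal symbol of $K'$. If $p$ is even, the operator in \eqref{ord} has the symbol $2\lambda\sigma$ in order $\mu+p$. A product of nonzero polynomials is nonzero, so this contradicts \eqref{ord}.

If $p$ is odd, write $K'=Q+R_1$ and $(K')^*=-Q+R_2$, where $Q$ is scalar and $R_1,R_2$ have order at most $p-1$. Let $r_1,r_2$ be their symbols of order $p-1$. The operator in \eqref{ord} is $[S,Q]+SR_1+R_2S$. Its symbol of order $\mu+p-1>\mu$ is
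\[
\sum_j\big(\partial_{\xi_j}\sigma\;D_j\lambda-\partial_{\xi_j}\lambda\;D_j\sigma\big)+\sigma r_1+r_2\sigma,
\]
where $D_j$ is the total $x_j$-derivative. Let $l$ be the highest order of derivative of $\varphi$ in $\sigma$, and let $\sigma_l\ne0$ be the corresponding part of $\sigma$. Encode $\partial^\alpha\varphi_i$ as $\zeta^\alpha\phi_i$, with new variables $\zeta,\phi$. Since $\lambda,r_1,r_2$ do not involve $\varphi$, the part of the displayed symbol of degree $l+1$ in $\zeta$ is $-(\zeta\cdot\nabla_\xi\lambda)\,\sigma_l$. This is nonzero, which again contradicts \eqref{ord}. $\blacksquare$

\paragraph{Corollary I of the Theorem on order:}
In every dimension, the Burgers equation $\partial_tu=(u\cdot\nabla)u+\kappa\Delta u$ has a linearization of finite order if and only if $\kappa=0$. The Korteweg-de Vries equation has none. Both are special cases of the Theorem. $\blacksquare$

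\medskip
For the incompressible Navier-Stokes equations, $K[u]=\kappa\Delta u+\mathcal B(u,u)$, where $\mathcal B(w,\tilde w)$ is the Leray projection of $(w\cdot\nabla)\tilde w$. Here we require $U$ to be defined, and \eqref{def} to hold, on divergence-free fields with all derivatives in $L^2$. Finite order refers to the divergence-free fields in $C_c^\infty(B)$. Identity \eqref{star} holds as before.

\paragraph{Corollary II of the Theorem on order:}
For $n\ge2$ and $\kappa\ne0$, the incompressible Navier-Stokes equations have no linearization of finite order.

\paragraph{Proof of Corollary II:}
Suppose they had one. As in the last proof, the quadratic part $Q_N$ of $\Phi_N$ would obey $|Q_N(w)|\le C_N\|w\|_{C^r}^2$, with $r$ independent of $N$. Take $\varphi$ divergence-free. The recursion for $K_N$ gives
\[
Q_N(w)=\kappa^{N-1}\sum_{j=0}^{N-1}\sum_{i=0}^j\binom ji\int\Delta^{N-1-j}\varphi\cdot\mathcal B\big(\Delta^iw,\Delta^{j-i}w\big)\,dx .
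\]
The projection drops out, since $\int\phi\cdot\mathcal B(w,\tilde w)\,dx=-\sum_{i,j}\int\partial_i\phi_j\,w_i\tilde w_j\,dx$ for divergence-free test fields $\phi,w$. Choose $\varphi$ and a scalar $\chi_0\in C_c^\infty(B)$ with $\int\chi_0^2\,\partial_2\varphi_2\,dx\ne0$, and let
\[
w_\nu=\nu^{-1}(-\partial_2,\partial_1,0,\dots,0)(\chi_0\sin\nu x_1).
\]
Then $\|w_\nu\|_{C^r}=O(\nu^r)$ and $\Delta^iw_\nu=(-\nu^2)^i\big(\chi_0\cos(\nu x_1)\,e_2+O(\nu^{-1})\big)$. The terms with $j=N-1$ dominate, and
\[
Q_N(w_\nu)=-(-2\kappa\nu^2)^{N-1}\Big(\tfrac12\int\chi_0^2\,\partial_2\varphi_2\,dx+o(1)\Big).
\]
This violates the bound when $N>r+1$. $\blacksquare$

\medskip
These obstructions concern the recovery of $u$ as a boundary value, which is the scheme of \cite{CF}. They do not conflict with the Cole-Hopf transformation \cite{ColeHopf}, where $u$ is recovered nonlinearly, as a logarithmic derivative. We have not classified linearizations with nonlinear recovery, or systems with non-scalar principal symbol, such as gas dynamics. Our equivalences are for smooth fields, and we make no claim about solutions after shocks have formed.

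Within this scheme the picture for the E-M equations is complete. Beyond the first, each dimension of integration removes exactly one extra dimension, until a single one is left. Once viscosity is added, no number of either kind gives a linearization of finite order.

\end{document}
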